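\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{P}}
\newcommand{\FP}{\mathcal{F}^{\mathcal{P}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{\textnormal{\tiny TV}}

\begin{document}

\title{Optimal criteria for cutoffs of product chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when a total variation cutoff, or the lack of it, passes from a family of Markov chains to its weighted products. Chen and Kumagai proved such a transfer when the time scales of the coordinates grow geometrically. Here, we find exactly which time scales guarantee it, and we compute the worst pre-cutoff ratio of the products, both for given scales and for a given family. For conjugacy-invariant random walks, we prove a fractional submultiplicativity of the Hellinger distance, by which cutoffs pass to products whenever the scales are unbounded. Symmetric random walks on nilpotent groups of class two are constructed for which this fails by the largest possible factor.
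\end{abstract}

\maketitle

\section{Introduction}

Consider an irreducible Markov chain $(\X,K,\pi)$, where $\X$ is a countable set with at least two points, $K$ is the transition matrix and $\pi$ is the stationary distribution. Every chain in this article runs in continuous time, with transition matrices $H_t=e^{-t(I-K)}$. We measure its convergence by the maximum total variation and by the \emph{square} of the maximum Hellinger distance,
\[
 d(t):=\sup_{x}\|H_t(x,\cdot)-\pi\|_{\TV},\qquad
 h(t):=\sup_{x}\frac12\sum_{y}\left(\sqrt{H_t(x,y)}-\sqrt{\pi(y)}\right)^2 .
\]
We always assume $d(t)\ra0$, which is automatic on finite sets, and write $T(\epsilon):=\inf\{t\ge0\,|\,d(t)\le\epsilon\}$ for the mixing time.

Let $\F=(\X_n,K_n,\pi_n)_{n=1}^\infty$ be a family of chains with mixing times $T_n$. Its \emph{pre-cutoff ratio} is
\[
 \rho(\F):=\sup_{0<\epsilon<1/2}\ \limsup_{n\ra\infty}\frac{T_n(\epsilon)}{T_n(1-\epsilon)}\in[1,\infty].
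\]
The family has a \emph{pre-cutoff} if $\rho(\F)<\infty$ and a \emph{cutoff} if $\rho(\F)=1$. The latter means that, for some sequence $t_n>0$, called a cutoff time, the total variation of the $n$th chain at time $at_n$ tends to $1$ for $0<a<1$ and to $0$ for $a>1$. In that case, $T_n(\epsilon)\sim t_n$ for all $\epsilon\in(0,1)$. See \cite{D96,CSal08,LP17} for background.

Given positive weights $\W=(p_n)_{n=1}^\infty$, set $q_n=p_1+\cdots+p_n$ and let $\FP$ be the family whose $n$th member is the product chain on $\X_1\times\cdots\times\X_n$ with transition matrices
\[
 H_{1,p_1t/q_n}\otimes\cdots\otimes H_{n,p_nt/q_n},\qquad H_{i,t}=e^{-t(I-K_i)}.
\]
Fix levels $\epsilon_n$ with $0<\inf_n\epsilon_n\le\sup_n\epsilon_n<1/2$, and define the \emph{time scales}
\[
 \tau_n:=\frac{T_n(\epsilon_n)}{p_n},\qquad s_n:=\max_{1\le i\le n}\tau_i .
\]

Cutoffs for products of exponentially converging processes were studied by Barrera, Lachaud and Ycart \cite{BLY06}. Lacoin \cite{L15} proved that the $n$th powers of reversible chains have pre-cutoff ratio at most $2$, and that $2$ is attained. Our starting point is the main theorem of Chen and Kumagai \cite[Theorem 1.3]{CK}. Its hypotheses make $\tau_n$ eventually nondecreasing and force, for some $A,C>0$,
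\begin{equation}\label{eq-geom}
 \tau_i/\tau_n\le Ce^{-A(n-i)},\quad\forall\, 1\le i\le n .
\end{equation}
Its conclusion is that $\FP$ has a cutoff at $q_ns_n$ if $\F$ has a cutoff, and that $\FP$ has no cutoff if no subfamily of $\F$ has one. The same article shows that a cutoff of $\F$ need not pass to $\FP$ in general.

In this article, we determine the exact range of these statements. It is described by
\[
 \theta:=\inf\Big\{x>0\,\Big|\,\sup_n\#\{i\le n\,|\,\tau_i>xs_n\}<\infty\Big\}\in[0,1],\qquad
 Z_n(c):=\sum_{i=1}^ne^{-cs_n/\tau_i}.
\]

\begin{thm}\label{t-main}
Let $\F$ and $\W$ be arbitrary, subject to $s_n\ra\infty$.
\begin{itemize}
\item[(1)] If $\F$ has a cutoff, then $\rho(\FP)\le1+\theta$. In particular, $\FP$ has a pre-cutoff, and it has a cutoff when $\theta=0$.
\item[(2)] If $\F$ has a cutoff and $\sup_nZ_n(c)<\infty$ for some $c>0$, then $\FP$ has a cutoff with cutoff time $q_ns_n$.
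\item[(3)] If no subfamily of $\F$ has a cutoff and $\liminf_nZ_n(c)<\infty$ for all $c>0$, then $\FP$ has no cutoff.
\end{itemize}
\end{thm}

Under (\ref{eq-geom}), one has $\theta=0$ and $\sup_nZ_n(c)<\infty$ for all $c>0$, so the theorem of Chen and Kumagai is a special case. Bounded scales are settled in Remark \ref{r-bounded}. The next theorem says that each part of Theorem \ref{t-main} is optimal for \emph{every} sequence of scales.

\begin{thm}\label{t-sharp}
Let $(\tau_n)_{n=1}^\infty$ be any unbounded sequence of positive reals and define $s_n,\theta,Z_n$ from it. In each case below, there are weights $\W$ and a family $\F$ of finite reversible chains with the stated properties.
\begin{itemize}
\item[(1)] With no further assumption: $\F$ has a cutoff, $T_n(\epsilon_n)/p_n\sim\tau_n$ and $\rho(\FP)=1+\theta$.
\item[(2)] If $\sup_nZ_n(c)=\infty$ for all $c>0$: $\F$ has a cutoff, $T_n(\epsilon_n)/p_n\sim\tau_n$ and $q_ns_n$ is not a cutoff time for $\FP$.
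\item[(3)] If $Z_n(c)\ra\infty$ for some $c>0$: no subfamily of $\F$ has a cutoff, $T_n(\epsilon_n)/p_n\asymp\tau_n$ and $\FP$ has a cutoff.
\end{itemize}
\end{thm}

In (3), the scales are prescribed only up to constant factors. Such factors do not affect the conditions on $Z_n$, just as they do not affect (\ref{eq-geom}).

Every $\theta\in[0,1]$ occurs. For instance, take $\tau_{n_k}=2^k$ and $\tau_n=x_k2^k$ for $n_k<n<n_{k+1}$, where $n_1=1$, $n_{k+1}-n_k\ra\infty$ and $x_k\in(0,1]$ converges to $\theta$. If $x_k\ra0$ and $x_k\log(n_{k+1}-n_k)\ra\infty$, then Theorem \ref{t-main}(1) gives a cutoff although $Z_n(c)$ is unbounded for all $c$. For nondecreasing scales, in contrast, $\theta<1$ means that $\tau_{n-j}\le x\tau_n$ for some fixed $j$ and $x<1$, which implies (\ref{eq-geom}). Thus, for monotone scales, (\ref{eq-geom}) is necessary for the transfer of cutoffs, unless something is known about the coordinates.

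We therefore fix $\F$ and let the weights vary. For a single chain, $a>1$ and $\beta\in(0,1)$, set
\[
 \omega(a,\beta):=\sup\{h(at)\,|\,t>0,\ h(t)\le1-\beta,\ h(at)\ge\beta h(t)\},\qquad\sup\emptyset:=0 .
\]
This is the highest level at which $h$ stays roughly constant from some time $t$ to $at$. Write $\omega_n$ for this function of the $n$th chain in $\F$.

\begin{thm}\label{t-weights}
For any family $\F$,
\[
 \sup_{\W}\rho(\FP)=\inf\Big\{a>1\,\Big|\,\sum_{n=1}^\infty\omega_n(a,\beta)<\infty\ \ \forall\beta\in(0,1)\Big\}\le\rho(\F)\vee2,
\]
where $\W$ ranges over all weights with $s_n\ra\infty$ and $\inf\emptyset:=\infty$. In particular, all these products have a cutoff if and only if $\sum_n\omega_n(a,\beta)<\infty$ for all $a>1$ and $\beta\in(0,1)$.
\end{thm}

For a classical type of chains, this condition follows from the cutoff of $\F$. We call a chain \emph{conjugacy-invariant} if a finite group $G$ acts transitively on $\X$ from the right and $K(x,y)=Q\{g\,|\,xg=y\}$ for a probability $Q$ that is constant on conjugacy classes. This includes random transpositions and every irreducible random walk on a finite abelian group, symmetric or not.

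\begin{thm}\label{t-central}
The following hold for conjugacy-invariant chains.
\begin{itemize}
\item[(1)] For $1<b<a$, there is a constant $C$, depending only on $a$ and $b$, such that
\[
 h(at)\le Ch(t)^b,\quad\forall t>0 .
\]
\item[(2)] If $\F$ consists of such chains and $s_n\ra\infty$, then $\rho(\FP)\le\rho(\F)$. In particular, if $\F$ has a cutoff, then so does $\FP$.
\item[(3)] For any sequence of such chains and any integers $k_n\ra\infty$, the products of $k_n$ equally weighted copies of the $n$th chain have a cutoff.
\end{itemize}
\end{thm}

The simple random walk on $\mathbb Z_2$ shows that $b>a$ is impossible in (1). We do not know whether $b=a$ is allowed.

General cutoff criteria are available for non-negatively curved chains \cite{PS25}, for abelian groups \cite{BHS26} and for nilpotent groups \cite{HHS26}. They involve the smallest transition probability or the degree, and some such restriction is necessary even on abelian groups \cite{BHS26}. The criterion of \cite{PS26} requires a bound on a local Poincar\'e constant instead. Theorem \ref{t-central} needs none of these quantities. Our last theorem shows that it does not extend from abelian groups to the next nilpotency class. It also gives a transitive version of Lacoin's example.

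\begin{thm}\label{t-nil}
There is a family $(W_k)_{k\ge2}$ of symmetric random walks on finite nilpotent groups of class two that has a cutoff, while the products of $k$ equally weighted copies of $W_k$ have pre-cutoff ratio $2$. There are also a family $\F$ of such walks with a cutoff and weights $\W$ such that $s_n\ra\infty$ and $\rho(\FP)=2$.
\end{thm}

The article proceeds as follows. Section \ref{s-dist} collects inequalities for the distances of product chains. In Section \ref{s-cut}, we prove Theorems \ref{t-main} and \ref{t-weights}, together with an exact criterion for coordinates whose mixing and relaxation times are comparable. Section \ref{s-central} treats conjugacy-invariant chains. Section \ref{s-ex} contains the examples behind Theorems \ref{t-sharp} and \ref{t-nil}. Two auxiliary lemmas are proved in the appendix.

A few notations will be used throughout. The symbols $\vee$ and $\wedge$ stand for the maximum and the minimum, and $u_+=u\vee0$. For positive sequences, $a_n\sim b_n$ means $a_n/b_n\ra1$, and $a_n\asymp b_n$ means that $a_n/b_n$ is bounded away from $0$ and $\infty$. Results of \cite{CK} are numbered as in its first arXiv version.

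\section{Distances of product chains}\label{s-dist}

In this section, we reduce the total variation of a product chain to a sum over its coordinates. The passage through the Hellinger distance follows \cite{L15,CK}.

For a single chain, $d$ and $h$ are non-increasing, $d$ is continuous and $d(0)\ge1/2$. Hence $T(\epsilon)>0$ and $d(T(\epsilon))=\epsilon$ for $\epsilon<1/2$. The standard inequalities $h\le d$ and $(1-h)^2\le1-d^2$, see \cite[Lemma 2.1]{CK}, give
\begin{equation}\label{eq-hd}
 h\le d\le\sqrt{2h},\qquad 1-d\ge(1-h)^2/2 .
\end{equation}
When $\X$ is finite, let $\lambda$ be the least real part of a nonzero eigenvalue of $I-K$. Evaluating a corresponding eigenfunction where its modulus is largest yields
\begin{equation}\label{eq-gap}
 e^{-\lambda t}\le2d(t),\quad\forall t\ge0 .
\end{equation}

The next lemma is a case of the contraction of $f$-divergences by Dobrushin's coefficient \cite{CIRRSZ}. The appendix has a proof on countable sets.

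\begin{lem}\label{l-contr}
For $s,t\ge0$, one has $h(t+s)\le2d(s)h(t)$. Consequently, $h(t)\le(2d(s))^{\lfloor t/s\rfloor}$ for $s>0$.
\end{lem}

From now on, $d_i(t)$ and $h_i(t)$ denote the values of $d$ and $h$ for the $i$th chain in $\F$ \emph{at time $p_it$}, so that $d_i(\tau_i)=\epsilon_i$. Let $D_n(t)$ be the total variation of the $n$th chain in $\FP$ \emph{at time $q_nt$}, and set
\[
 \sigma_n(\epsilon)=\inf\{t\ge0\,|\,D_n(t)\le\epsilon\},\qquad S_n(t)=\sum_{i=1}^nh_i(t),\qquad\gamma=2\sup_n\epsilon_n<1 .
\]
The mixing time of that chain is $q_n\sigma_n(\epsilon)$.

\begin{lem}\label{l-prod}
For all $t\ge0$,
\begin{equation}\label{eq-p1}
 \max_{i\le n}d_i(t)\le D_n(t)\le\sqrt{2S_n(t)}
\end{equation}
and
\begin{equation}\label{eq-p2}
 \frac12\exp\left\{-\frac{2S_n(t)}{1-\max_{i\le n}h_i(t)}\right\}\le1-D_n(t)\le e^{-S_n(t)} .
\end{equation}
In particular, $S_n(\sigma_n(1-\epsilon))\le\log(1/\epsilon)$.
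\end{lem}

\begin{proof}
The first inequality follows by projection. The squared Hellinger distance of the product is $1-\prod_{i\le n}(1-h_i(t))$, see \cite[Lemma 3.1]{CK}. Combine this with (\ref{eq-hd}) and $e^{-u/(1-u)}\le1-u\le e^{-u}$.
\end{proof}

\begin{prop}\label{p-window}
For $\epsilon\in(0,1/2)$, there is $C=C(\epsilon,\gamma)$ such that
\[
 \sigma_n(\epsilon)-\sigma_n(1-\epsilon)\le Cs_n,\quad\forall n\ge1 .
\]
\end{prop}

\begin{proof}
By Lemma \ref{l-contr}, $S_n(t+ks_n)\le\gamma^kS_n(t)$ for $k\in\mathbb N$. Take $t=\sigma_n(1-\epsilon)$, choose $k$ with $2\gamma^k\log(1/\epsilon)\le\epsilon^2$ and apply (\ref{eq-p1}).
\end{proof}

\begin{rem}\label{r-bounded}
If $s_n$ is bounded, then $\FP$ has a cutoff if and only if $\sum_ih_i(t)=\infty$ for all $t$. Indeed, divergence gives $\sigma_n(1-\epsilon)\ra\infty$, and Proposition \ref{p-window} applies. If the series converges for some $t$, then the above proof shows that $\sigma_n(1/2)$ is bounded. A cutoff would then force $d_1(t')=0$ for some $t'$, contradicting the invertibility of $H_{1,p_1t'}$.
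\end{rem}

\section{Cutoffs for product chains}\label{s-cut}

In this section, we prove the positive results for general chains. We start with the situation where only the scales are known.

\subsection{Criteria on the time scales}

\begin{lem}\label{l-unif}
Assume that $\F$ has a cutoff. For $a>1$,
\[
 \lim_{w\ra\infty}\sup\{d_i(t)\,|\,i\ge1,\ t\ge(a\tau_i)\vee w\}=0 .
\]
If $s_n\ra\infty$, then also $D_n(as_n)\ra1$ for $0<a<1$.
\end{lem}

\begin{proof}
Since $p_i\tau_i$ is a cutoff time for $\F$, $d_i(a\tau_i)$ tends to $0$ for $a>1$ and to $1$ for $a<1$. The first claim follows, because each of finitely many initial indices satisfies $d_i(w)\ra0$. For the second, note that an index attaining $s_n$ tends to infinity and use (\ref{eq-p1}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
For (1), fix $\epsilon\in(0,1/2)$ and $\delta\in(0,1)$, and set
\[
 u_n=\sigma_n(1-\epsilon),\quad w_n=(\theta+2\delta)s_n,\quad B_n=\{i\le n\,|\,\tau_i>(\theta+\delta)s_n\}.
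\]
By Lemma \ref{l-unif}, $u_n\ge(1-\delta)s_n$ for large $n$, so $u_n+w_n\ge(1+\delta)s_n$. Applying Lemma \ref{l-contr} to the indices outside $B_n$, we obtain
\[
 S_n(u_n+w_n)\le\#B_n\cdot\max_{i\le n}d_i((1+\delta)s_n)+2S_n(u_n)\max_{i\le n,\ i\notin B_n}d_i(w_n).
\]
The factors $\#B_n$ and $S_n(u_n)$ are bounded. Both maxima tend to $0$ by Lemma \ref{l-unif}, since $w_n\ra\infty$ and $w_n\ge\frac{\theta+2\delta}{\theta+\delta}\tau_i$ for $i\notin B_n$. Thus $\sigma_n(\epsilon)\le u_n+w_n$ for large $n$, and
\[
 \limsup_{n\ra\infty}\frac{\sigma_n(\epsilon)}{\sigma_n(1-\epsilon)}\le1+\frac{\theta+2\delta}{1-\delta}.
\]
Letting $\delta\ra0$ proves (1).

For (2), fix $a>1$ and $\eta\in(0,1)$. Choose $i_0$ such that $2d_i(a\tau_i)\le\eta e^{-2c}$ for $i>i_0$. As $\lfloor x\rfloor\ge1\vee(x/2)$ for $x\ge1$, Lemma \ref{l-contr} gives
\[
 h_i(as_n)\le(\eta e^{-2c})^{\lfloor s_n/\tau_i\rfloor}\le\eta e^{-cs_n/\tau_i},\quad\forall\, i_0<i\le n .
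\]
The first $i_0$ terms of $S_n(as_n)$ tend to $0$, so $\limsup_nS_n(as_n)\le\eta\sup_nZ_n(c)$. Hence $D_n(as_n)\ra0$. Lemma \ref{l-unif} supplies the limit for $a<1$.

For (3), the hypothesis on $Z_n$ implies
\begin{equation}\label{eq-weak}
 \liminf_{n\ra\infty}\sum_{i=1}^n(2\epsilon_i)^{cs_n/\tau_i}<\infty\quad\text{for some }c\in(0,1),
\end{equation}
and we use only this. Let $\xi$ be a subsequence along which the sum is bounded, and suppose that $\FP$ has a cutoff with cutoff time $q_nv_n$. By (\ref{eq-p1}),
\begin{equation}\label{eq-after}
 \lim_{n\ra\infty}\max_{i\le n}d_i(bv_n)=0,\quad\forall b>1 .
\end{equation}
Since $d_i(\tau_i)=\epsilon_i$, this gives $\liminf_nv_n/s_n\ge1$, and in particular $v_n\ra\infty$.

Fix $a\in(c,1)$. For large $n$, Lemma \ref{l-contr} yields $h_i(av_n)\le(2\epsilon_i)^{cs_n/\tau_i-1}$ for $i\le n$, so $S_n(av_n)$ is bounded along $\xi$. As $D_n(av_n)\ra1$, the first inequality in (\ref{eq-p2}) forces $\max_{i\le n}h_i(av_n)\ra1$ along $\xi$. We finish with a diagonal argument, as in \cite[Theorem 4.3]{CK}. For large $k$, select increasing $n_k$ and indices $i_k\le n_k$ with
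\[
 d_{i_k}((1-1/k)v_{n_k})\ge1-1/k .
\]
Then $i_k\ra\infty$ because $v_{n_k}\ra\infty$, and we may pass to an increasing subsequence. By (\ref{eq-after}), the corresponding subfamily of $\F$ has a cutoff at $p_{i_k}v_{n_k}$, a contradiction.
\end{proof}

\begin{rem}
The hypotheses of the more general \cite[Proposition 4.5(1)--(2)]{CK} imply, respectively, the bound on $Z_n$ in Theorem \ref{t-main}(2) and (\ref{eq-weak}). Also, the proofs above only need $d_i(\tau_i)$ to stay in a compact subset of $(0,1/2)$. By (\ref{eq-hd}), they therefore cover the version of \cite[Theorem 1.3]{CK} in which the scales are Hellinger mixing times with $\sup_n\epsilon_n<1/4$.
\end{rem}

When the mixing and relaxation times of the coordinates are comparable, the sums $Z_n$ decide the cutoff of each individual product. For groups of moderate growth, an equivalent criterion is given in \cite{CK2}.

\begin{prop}\label{p-slow}
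Suppose the chains in $\F$ are finite and $\lambda_nT_n(\epsilon_n)\le C$ for all $n$, where $\lambda_n$ is the constant in \textnormal{(\ref{eq-gap})} for the $n$th chain. Then, for any $\W$, $\FP$ has a cutoff if and only if $Z_n(c)\ra\infty$ for all $c>0$.
\end{prop}

\begin{proof}
By (\ref{eq-gap}), $d_i(t)\ge\frac12e^{-Ct/\tau_i}$, so $S_n(cs_n)\ge Z_n(2Cc)/8$. If the right side diverges for all $c$, then $\sigma_n(1-\epsilon)/s_n\ra\infty$, and Proposition \ref{p-window} gives a cutoff.

Conversely, let $q_nv_n$ be a cutoff time. From $D_n(2v_n)\ge\frac12e^{-2Cv_n/s_n}$, we get $v_n/s_n\ra\infty$. For an integer $k$ with $\gamma^k\le1/2$, we thus have $D_n(ks_n)\ra1$ and $\max_{i\le n}h_i(ks_n)\le1/2$. By (\ref{eq-p2}) and Lemma \ref{l-contr},
\[
 \gamma^{-1}Z_n(k\log(1/\gamma))\ge S_n(ks_n)\ra\infty .\qedhere
\]
\end{proof}

\subsection{Criteria on the coordinate chains}

Note that $\omega(a,\beta)$ is non-increasing in $a$ and is unchanged by a linear change of time.

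\begin{lem}\label{l-omega}
Let $a>\rho(\F)$. Suppose that, for every $\beta\in(0,1)$, there is $\eta>0$ such that all chains in $\F$ satisfy $h(at)\le\beta h(t)/2$ whenever $h(t)<\eta$. Then, for every $\beta$, one has $\omega_n(a,\beta)=0$ for large $n$.
\end{lem}

\begin{proof}
Only times with $\eta\le h(t)\le1-\beta$ can contribute to $\omega_n(a,\beta)$. Fix $0<\epsilon<(\beta^2/2)\wedge(\beta\eta)$. By (\ref{eq-hd}), such a time satisfies $t\ge T_n(1-\epsilon)$. For large $n$, this implies $at\ge T_n(\epsilon)$, and then $h(at)\le\epsilon<\beta h(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-weights}]
Let $\alpha$ be the infimum in the statement. By Lemma \ref{l-contr} and (\ref{eq-hd}),
\begin{equation}\label{eq-double}
 h(2t)\le\sqrt8\,h(t)^{3/2}.
\end{equation}
So Lemma \ref{l-omega} applies to all $a>\rho(\F)\vee2$, and $\alpha\le\rho(\F)\vee2$.

Next, let $a>\alpha$, $s_n\ra\infty$ and $0<\epsilon<\inf_n\epsilon_n$. Suppose that $t_n:=\sigma_n(\epsilon)/a$ exceeds $\sigma_n(1-\epsilon)$ for infinitely many $n$. For those $n$, Lemma \ref{l-prod} gives
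\[
 t_n\ge s_n/a,\quad\max_{i\le n}h_i(t_n)\le1-\epsilon,\quad S_n(t_n)\le\log(1/\epsilon),\quad S_n(at_n)\ge\epsilon^2/2 .
\]
For $\beta\le\epsilon$, the definition of $\omega_i$ implies $h_i(at_n)\le\beta h_i(t_n)+\omega_i(a,\beta)$. Therefore, for any $i_0$,
\[
 \frac{\epsilon^2}{2}\le\beta\log\frac1\epsilon+\sum_{i\le i_0}h_i(t_n)+\sum_{i>i_0}\omega_i(a,\beta).
\]
Letting $n\ra\infty$, then $i_0\ra\infty$ and finally $\beta\ra0$ gives a contradiction. This proves $\rho(\FP)\le\alpha$.

Finally, let $1<a<\alpha$ and take $\beta$ with $\sum_i\omega_i(a,\beta)=\infty$. Write $\hat h_i$ for the function $h$ of the $i$th chain in its own time. If $\omega_i(a,\beta)>0$, choose $r_i>0$ such that
\[
 \hat h_i(r_i)\le1-\beta,\qquad y_i:=\hat h_i(ar_i)\ge\beta\hat h_i(r_i)\vee\tfrac12\omega_i(a,\beta).
\]
Otherwise, choose $r_i>0$ with $\hat h_i(r_i)\le2^{-i}(1-\beta)$ and put $y_i=0$. Since $y_i\le1$ and $\sum_iy_i=\infty$, we can split $\mathbb N$ into blocks $(n_{k-1},n_k]$ on each of which $\sum y_i\in[1,2]$. On the $k$th block, set $p_i=r_i/v_k$, where $v_k$ is chosen inductively so large that $\tau_{n_k}\ge k$ and $S_{n_{k-1}}(v_k)\le1-\beta$. Then $s_n\ra\infty$ and
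\[
 \max_{i\le n_k}h_i(v_k)\le1-\beta,\qquad S_{n_k}(v_k)\le2+2/\beta,\qquad S_{n_k}(av_k)\ge1 .
\]
By (\ref{eq-p2}), there is $\epsilon>0$ such that $D_{n_k}(v_k)\le1-\epsilon$ and $D_{n_k}(av_k)>\epsilon$ for all $k$. Hence $\rho(\FP)\ge a$.
\end{proof}

\section{Products of conjugacy-invariant chains}\label{s-central}

In this section, we prove Theorem \ref{t-central}. Fix a conjugacy-invariant chain, so that $\pi$ is uniform, and set
\[
 f_{x,t}=\frac{H_t(x,\cdot)}{\pi},\qquad e_M(t)=\max_x\pi\big[(f_{x,t}-M)_+\big].
\]
We control the excess mass $e_M$ by comparing overlapping sets of increments, and the bounded part of the density by the spectral gap.

\subsection{The upper tail of the density}

We need the following case of Finner's inequality \cite{F92}. Let $g_1,\dots,g_l$ be independent random variables, and let $I_1,\dots,I_l$ be subsets of $\{1,\dots,l\}$ covering each index exactly $k$ times. If $F_j\ge0$ is a function of $(g_i)_{i\in I_j}$, then
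\begin{equation}\label{eq-finner}
 \E\prod_{j=1}^lF_j\le\prod_{j=1}^l\big(\E F_j^k\big)^{1/k}.
\end{equation}

\begin{lem}\label{l-tail}
For $t>0$ and integers $l\ge k\ge1$, one has
\[
 e_{2l}(lt/k)\le e_2(t)^{l/k}\le(4h(t))^{l/k}.
\]
\end{lem}

\begin{proof}
The second inequality follows from $(u-2)_+\le2(\sqrt u-1)^2$. For the first, let $Q_s=e^{-s}\sum_{m\ge0}s^mQ^{*m}/m!$, which is invariant under conjugation. Take independent $g_1,\dots,g_l$ with law $Q_{t/k}$, fix $x\in\X$ and set $X=xg_1\cdots g_l$. Let $I_j=\{j,\dots,j+k-1\}$, read modulo $l$ in $\{1,\dots,l\}$. Let $Y_j$ be the product of the $g_i$, $i\in I_j$, in increasing order of $i$. Then $xY_j$ has law $H_t(x,\cdot)$.

Move the factors indexed by $I_j$ to the left in $g_1\cdots g_l$. This conjugates every other factor by a function of $(g_i)_{i\in I_j}$. Conditionally on these variables, the conjugated factors are still independent with law $Q_{t/k}$. Hence $X=xY_jY_j'$, where $Y_j'$ is independent of $Y_j$ and has law $Q_{(l-k)t/k}$.

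Set $w=1\wedge(2/f_{x,t})$ and $F_j=1-w(xY_j)\in[0,1]$. Then $\E F_j\le e_2(t)$ and, for $z\in\X$,
\[
 \E[1-F_j;X=z]=\sum_yH_t(x,y)w(y)H_{(l-k)t/k}(y,z)\le2\pi(z).
\]
Since $1\le\sum_j(1-F_j)+\prod_jF_j$, we obtain
\[
 H_{lt/k}(x,z)\le2l\pi(z)+\E\Big[\prod_jF_j;X=z\Big].
\]
Summing over $z$ gives $\pi[(f_{x,lt/k}-2l)_+]\le\E\prod_jF_j$. By (\ref{eq-finner}) and $F_j^k\le F_j$, this is at most $e_2(t)^{l/k}$.
\end{proof}

\subsection{Fractional submultiplicativity}

The splitting of the density in the next proof is similar to the one in \cite[Lemma 2.3]{L15}.

\begin{lem}\label{l-smooth}
For $s,r\ge0$ and $M\ge1$, one has
\[
 h(s+r)\le8Me^{-2\lambda r}h(s)+2e_M(s).
\]
\end{lem}

\begin{proof}
As $Q$ is central, $K$ commutes with the action of $G$ on $L^2(\pi)$, and hence with its adjoint. So $K$ is normal, and the adjoint $P$ of $H_r$ satisfies $\operatorname{Var}_\pi(Pu)\le e^{-2\lambda r}\operatorname{Var}_\pi(u)$.

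Fix $x$ and write $f=f_{x,s}$, $m=\pi[(f-M)_+]$, $u=P(f\wedge M)$ and $v=P((f-M)_+)$. Then $f_{x,s+r}=u+v$, $\pi[u]=1-m$ and $\pi[v]=m$. We may assume $m\le1/2$, as otherwise the bound exceeds $1$. By the Cauchy--Schwarz inequality, $\sqrt{u+v}\ge\sqrt{u(1-m)}+\sqrt{vm}$. This implies
\begin{align*}
 \tfrac12\pi\big[(\sqrt{u+v}-1)^2\big]&\le\tfrac12\pi\big[(\sqrt u-\sqrt{1-m})^2\big]+\tfrac12\pi\big[(\sqrt v-\sqrt m)^2\big]\\
 &\le\operatorname{Var}_\pi(u)+m .
\end{align*}
It remains to observe that
\[
 \operatorname{Var}_\pi(f\wedge M)\le\pi\big[(f\wedge M-1)^2\big]\le(\sqrt M+1)^2\,\pi\big[(\sqrt f-1)^2\big]\le8Mh(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-central}]
For (1), choose an integer $k$ with $a-2/k\ge b$ and set $\kappa=(8h(t))^{1/k}$. If $\kappa>1$, then $h(at)\le1\le(8h(t))^b$, so assume $\kappa\le1$. By (\ref{eq-gap}) and (\ref{eq-hd}), $e^{-2\lambda t/k}\le\kappa$. Apply Lemma \ref{l-smooth} with $s=lt/k$, $r=t/k$ and $M=2l$, and then Lemma \ref{l-tail}, to get
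\[
 h\big((l+1)t/k\big)\le16l\kappa\,h(lt/k)+2\kappa^l,\quad\forall l\ge k .
\]
By induction, $h(lt/k)\le C_l\kappa^{l-1}$, where $C_k=1$ and $C_{l+1}=16lC_l+2$. For $l=\lfloor ak\rfloor$, one has $(l-1)/k\ge b$, and therefore $h(at)\le C_l(8h(t))^b$.

By (1), Lemma \ref{l-omega} applies to every $a>\rho(\F)$. Thus (2) follows from Theorem \ref{t-weights}.

For (3), let $h$ refer to the $n$th chain and run each copy at rate one. Let $u$ be the mixing time of the product at level $1-\epsilon$. Lemma \ref{l-prod} gives $k_nh(u)\le\log(1/\epsilon)$. For $1<b<a$, (1) then yields
\[
 k_nh(au)\le Ck_n^{1-b}\log^b(1/\epsilon)\ra0 .
\]
By (\ref{eq-p1}), the mixing time at level $\epsilon$ is at most $au$ for large $n$.
\end{proof}

\section{Examples}\label{s-ex}

In this section, we construct the families in Theorems \ref{t-sharp} and \ref{t-nil}. The examples without cutoff rest on Lacoin's mechanism \cite{L15}: a delay that is rare for one coordinate becomes visible in a large product.

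\subsection{Optimality of the criteria on the time scales}

Call $\phi:[0,\infty)\ra[0,1]$ a \emph{profile} if it is non-increasing, vanishes eventually, and satisfies $\phi(0)=\phi(0+)=1$ and $\phi(s+t)\le\phi(s)\phi(t)$. The following lemma is proved in the appendix.

\begin{lem}\label{l-real}
For any profile $\phi$ and $\eta\in(0,1)$, there are a finite irreducible reversible chain and $p>0$ such that, for all $t\ge0$,
\[
 \phi((1+\eta)t)-\eta\le d(pt)\le\phi((1-\eta)t)+\eta,\qquad h(pt)\ge\tfrac12\phi((1+\eta)t)-\eta .
\]
\end{lem}

To define $\F$ and $\W$, we specify profiles $\phi_i$ and take the $i$th chain and $p_i$ from Lemma \ref{l-real} with $\eta=2^{-i}$. Note that $\one_{[0,\tau)}$ is a profile, and so is $g\vee\one_{[0,\tau)}$ for any profile $g$. Indeed, submultiplicativity is clear if one of the two arguments is below $\tau$, and is inherited from $g$ otherwise. If $\phi_i=1$ on $[0,\tau_i)$ and $\phi_i(\tau_i)\ra0$, then $\F$ has a cutoff and $T_i(\epsilon_i)/p_i\sim\tau_i$. In the proof below, $\tau_i,s_n,\theta,Z_n$ refer to the prescribed sequence.

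\begin{proof}[Proof of Theorem \ref{t-sharp}]
We start with (1). As $\theta$ is the same for asymptotically equivalent unbounded sequences, Theorem \ref{t-main}(1) will give $\rho(\FP)\le1+\theta$. If $\theta=0$, take $\phi_i=\one_{[0,\tau_i)}$. Otherwise, let $x_k\in(0,\theta)$ increase strictly to $\theta$.

We proceed by blocks, with $n_0=0$. Suppose the chains up to $n_{k-1}$ are defined, and pick an integer $N\ge k$ with $N^{x_{k+1}-x_k}\ge k$. Since $x_{k+1}<\theta$ and $s_n\ra\infty$, there is $n_k$ such that, with $s=s_{n_k}$, one has $\sum_{i\le n_{k-1}}d_i(s)\le1/k$ and at least $N$ indices in $(n_{k-1},n_k]$ satisfy $\tau_i>x_{k+1}s$. Set $w=x_ks$ and
\[
 g(t)=N^{-(t\wedge s-w)_+/(s-w)}\one_{\{t<s+w\}}.
\]
This is a profile. The only nontrivial case is $t,t'>w$ with $t+t'<s+w$, and there $(t-w)+(t'-w)\le(t+t')\wedge s-w$. Put $\phi_i=g\vee\one_{[0,\tau_i)}$ for $N$ of the above indices, and $\phi_i=\one_{[0,\tau_i)}$ on the rest of the block. In both cases, $\phi_i(\tau_i)\le1/k$, so $\F$ has a cutoff with the required scales.

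On $(s,s+w)$, the $N$ selected profiles equal $1/N$ and the others in the block vanish. Hence, for fixed $a\in(1,1+\theta)$ and $k\ra\infty$,
\[
 \tfrac12-o(1)\le S_{n_k}(as_{n_k})\le1+o(1),\qquad\max_{i\le n_k}h_i(as_{n_k})\ra0 .
\]
By (\ref{eq-p2}), $D_{n_k}(as_{n_k})\in(1/20,19/20)$ for large $k$. As $a$ is arbitrary in $(1,1+\theta)$, we get $\rho(\FP)\ge1+\theta$.

For (2), choose $n_k$ with $Z_{n_k}(k^2)\ge n_{k-1}+k$, write $s=s_{n_k}$ and set
\[
 \phi_i(t)=\big(e^{-kt/\tau_i}\one_{\{t<2ks\}}\big)\vee\one_{[0,\tau_i)}(t),\quad\forall\, n_{k-1}<i\le n_k .
\]
Again $\phi_i(\tau_i)\ra0$. On this block, $h_i(ks/2)\ge\frac12e^{-k^2s/\tau_i}-2^{-i}$, so $S_{n_k}(ks/2)\ge k/2-1$. Consequently, $\sigma_{n_k}(1/2)/s_{n_k}\ra\infty$.

For (3), let $Z_n(c)\ra\infty$ and set
\[
 A_n=\inf_{m\ge n}Z_m(c),\qquad F_n(t)=\sum_{i=1}^ne^{-ct/\tau_i}.
\]
The sequence $A_n$ is positive, nondecreasing and unbounded. Since $F_n(s_n)\ge A_n$, there is $\ell_n\ge s_n$ with $F_n(\ell_n)=A_n$. Define
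\[
 L_n=\max_{m\le n}\ell_m,\qquad\phi_i(t)=e^{-ct/\tau_i}\one_{\{t<L_i\}}.
\]
As $L_i\ge\tau_i$, one has $d_i(x\tau_i)\ra e^{-cx}$ for $0<x<1$, while $\limsup_id_i(x\tau_i)\le e^{-cx}$ for all $x>0$. Thus no subfamily of $\F$ has a cutoff, and $T_i(\epsilon_i)/p_i\asymp\tau_i$. We claim that $q_nL_n$ is a cutoff time for $\FP$.

For $a>1$ and $i_0$ large, $S_n(aL_n)\le\sum_{i\le i_0}d_i(L_n)+2^{-i_0}$. This implies $D_n(aL_n)\ra0$. For the other limit, by Lemma \ref{l-real} and (\ref{eq-p2}), it suffices to show that $\sum_{i\le n}\phi_i(bL_n)\ra\infty$ for all $b\in(0,1)$. Let $n$ be large. Take $n'\le n$ with $\ell_{n'}=L_n$, and let $m$ be the largest index with $L_m\le bL_n$. Then $m<n'$ and $L_n-L_m\ge(1/b-1)s_m$, so
\[
 F_m(L_n)\le e^{-c(1/b-1)}F_m(L_m)\le e^{-c(1/b-1)}A_m .
\]
Since $L_i>bL_n$ for $i>m$, we obtain
\[
 \sum_{i\le n}\phi_i(bL_n)\ge F_{n'}(L_n)-F_m(L_n)\ge\big(1-e^{-c(1/b-1)}\big)A_{n'} .
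\]
The right side diverges because $n'\ra\infty$ with $n$.
\end{proof}

\subsection{Random walks on nilpotent groups of class two}

For $m\ge1$, set $J=2^m$, $N=2^{m^2}$ and $M=2^{m^3}$. Let $V$ be the additive group of $N\times M$ arrays with entries in $\mathbb Z_2^{m^4}$, and let
\[
 G=\big((V\times V)\rtimes\mathbb Z_2\big)^J,
\]
where $\mathbb Z_2$ exchanges the two copies of $V$. In each factor, the commutator subgroup is the diagonal of $V\times V$, which is central. So $G$ is nilpotent of class two.

An element of $G$ describes $J$ lamplighters. Each occupies one of two sites of its own, and each site carries an array of lamps. Fix $\eta\in(0,1)$ and consider the following moves, driven by independent Poisson clocks. To \emph{refresh} lamps means to give them independent uniform values.
\begin{itemize}
\item[(a)] For each lamplighter and each of the $N$ rows, at rate $\log N$, refresh this row at the occupied site.
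\item[(b)] For each lamplighter and each of the $NM$ entries, at rate $\log M$, refresh this lamp at the unoccupied site.
\item[(c)] For each lamplighter, at rate $\frac13\log J$, refresh all its lamps and move it to the other site.
\item[(d)] At rate $\eta$, move all lamplighters at once, without changing any lamp.
\end{itemize}
These moves multiply on the right by a uniform element of a subgroup in (a) and (b), by a uniform element of a coset closed under inversion in (c), and by an involution in (d). They therefore define an irreducible symmetric random walk. Below, $d$ and $h$ are measured in the time of these clocks, which only amounts to a constant change of speed.

Either (a) or (b) alone refreshes a site by about time $1$. The point is that their progress does not add up when (d) switches from one to the other.

\begin{lem}\label{l-nil}
As $m\ra\infty$, with $\eta$ and $t$ fixed, one has
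\[
\begin{cases}
 \liminf d(t)\ge1-\eta&\text{for }0<t<1,\\
 \limsup d(t)\le\eta t&\text{for }t>1,\\
 \liminf h(t)\ge\frac12\eta(2-t)e^{-\eta t}&\text{for }1<t<2 .
\end{cases}
\]
\end{lem}

\begin{proof}
Start at the identity, and let $\mu$ be the law at time $t$. Let $E$ be the event that some lamp has not been refreshed by time $t$.

First, let $t>1$. Suppose (d) does not ring. The lamps of a lamplighter are all refreshed if its clock (c) rings. Otherwise it never moves, so one of its sites is exposed to (a) and the other to (b) during all of $[0,t]$. Hence
\[
 \mathbb P(E)\le\eta t+J\big(N^{1-t}+NM^{1-t}\big)=\eta t+o(1).
\]
The event $E$ and the positions are determined by the clocks. Given the clocks, the lamps are independent and uniform outside $E$. So $d(t)$ is at most $\mathbb P(E)$ plus the total variation between the law of the positions and the uniform law on $\mathbb Z_2^J$. Up to an independent shift caused by (d), the positions are independent bits with bias $J^{-2t/3}$. Their $\chi^2$-divergence from the uniform law is $(1+J^{-4t/3})^J-1$, which tends to $0$. This proves the second claim.

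For the lower bounds, let $A\subset G$ be the set where some lamp equals $0$. Then $\pi(A)\le2JNM2^{-m^4}\ra0$ and $\mu(A)\ge\mathbb P(E)$. For $t<2$, with probability $1-(1-J^{-t/3})^J\ra1$, some clock (c) does not ring by time $t$. Consider the first lamplighter for which this happens.

Let $t<1$. With probability at least $1-\eta$, (d) does not ring. In that case, a lamp at the unoccupied site is missed by (b) with probability at least $1-(1-M^{-t})^M\ra1$. This proves the first claim.

Let $1<t<2$. With probability $\eta(2-t)e^{-\eta t}$, (d) rings exactly once in $[0,t]$ and does so at a time $u\in(t-1,1)$. Given $u$, the initial site of our lamplighter is exposed to (a) during $[0,u]$ and to (b) during $[u,t]$. Since $u<1$, some row is missed by (a) with probability $1-(1-N^{-u})^N\ra1$. Since $t-u<1$, some lamp in the first such row is missed by (b) with probability $1-(1-M^{u-t})^M\ra1$. By dominated convergence, $\liminf\mu(A)\ge\eta(2-t)e^{-\eta t}$. Finally, the Cauchy--Schwarz inequality on $A$ and on its complement gives
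\[
 h(t)\ge1-\sqrt{\pi(A)}-\sqrt{1-\mu(A)}\ge\tfrac12\mu(A)-o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-nil}]
For $k\ge2$, let $W_k$ be the above walk with $\eta=1/k$ and with $m$ so large that
\[
 d(1-\tfrac1k)\ge1-\tfrac2k,\qquad d(1+\tfrac1k)\le\tfrac3k,\qquad h(2-\tfrac1j)\ge\tfrac1{6jk},\quad\forall\,2\le j\le k .
\]
The first two bounds show that $(W_k)_{k\ge2}$ has a cutoff. For the product of $k$ copies of $W_k$, (\ref{eq-p2}) shows that the total variation is at most $1-\frac12e^{-6}+o(1)$ at time $1+1/k$, and at least $1-e^{-1/(6j)}$ at time $2-1/j$. So the pre-cutoff ratio is at least $2-1/j$ for every $j$. It is at most $2$ by (\ref{eq-double}) and the argument for Theorem \ref{t-central}(3).

For the second assertion, let $\F$ list two copies of $W_2$, three copies of $W_3$, and so on. This family has a cutoff. Weight the $k$th block so that time $v_k$ in the functions $d_i$ corresponds to time $1$ of the clocks. Choose $v_k\ra\infty$ inductively so that the earlier blocks contribute at most $1/k$ to $S_n(v_k)$. Then $s_n\ra\infty$, and the above estimates hold at the end of the $k$th block at the times $(1+1/k)v_k$ and $(2-1/j)v_k$. Thus $\rho(\FP)\ge2$, and Theorem \ref{t-main}(1) gives equality.
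\end{proof}

\appendix
\section{Auxiliary results}

\begin{proof}[Proof of Lemma \ref{l-contr}]
Write $|\nu|$ for the mass of a positive measure $\nu$. Let $\xi$ be a finite signed measure with $\xi(\X)\le0$, and choose $0\le\zeta\le\xi_-$ with $|\zeta|=|\xi_+|$. Then $\xi\le\xi_+-\zeta$, and the right side is $|\xi_+|$ times a difference of two probabilities. Hence
\begin{equation}\label{eq-dob}
 |(\xi H_s)_+|\le2d(s)|\xi_+| .
\end{equation}
Direct integration gives, for $u,v\ge0$,
\[
 \frac12(\sqrt u-\sqrt v)^2=\int_1^\infty\big[(u-rv)_++(v-ru)_+\big]\frac{dr}{4r^{3/2}} .
\]
Sum this identity over the states and apply (\ref{eq-dob}) to $\mu-r\pi$ and $\pi-r\mu$, where $\mu=H_t(x,\cdot)$. This proves the first claim. The second follows by iteration, since $h$ is non-increasing and at most $1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-real}]
The construction is a variant of the chains of Aldous (see \cite[Chapter 18]{LP17}) and Lacoin \cite{L15}. For an integer $m$, let $J$ be the largest $j$ with $\phi(j/m)>0$. For $0\le j\le J$, set $r_j=\phi((j+1)/m)/\phi(j/m)$, so that $r_J=0$. Let $K_0$ be the matrix on $\{0,\dots,J,\partial\}$ that moves from $j$ to $j+1$ with probability $r_j$ and otherwise to the absorbing state $\partial$.

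Starting from $j$, the chain survives $k$ steps with probability $\phi((j+k)/m)/\phi(j/m)$. This is at most $\phi(k/m)$, with equality at $j=0$. When it is run at rate $m$, the largest survival probability at time $t$ is therefore
\[
 u(t)=\E\,\phi(N_{mt}/m),
\]
where $N_{mt}$ is Poisson with mean $mt$. We claim that, for large $m$,
\begin{equation}\label{eq-u}
 \phi((1+\eta)t)-\eta/2\le u(t)\le\phi((1-\eta)t)+\eta/2,\quad\forall t\ge0 .
\end{equation}
Choose $t_0>0$ with $\phi(2t_0)\ge1-\eta/4$. By Chebyshev's inequality, (\ref{eq-u}) holds on $[t_0,\infty)$, even with error $\eta/4$, once $m$ is large. On $[0,t_0]$, both $u$ and $\phi$ then lie in $[1-\eta/2,1]$, which proves the claim. Fix such an $m$.

For $\zeta\in(0,1/2)$, define a stochastic matrix $K$ by the off-diagonal entries
\begin{align*}
 K(j,j+1)&=r_j/2,& K(j+1,j)&=\zeta r_j/2,&&0\le j<J,\\
 K(j,\partial)&=(1-r_j)/2,& K(\partial,j)&=\zeta^{J+1-j}(1-r_j)/2,&&0\le j\le J .
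\end{align*}
It is irreducible, and reversible with respect to the probability $\pi$ given by $\pi(j)=\zeta^{J+1-j}\pi(\partial)$. As $\zeta\ra0$, one has $K\ra(I+K_0)/2$ and $\pi\ra\delta_\partial$. With $p=2m$, it follows that
\[
 d(pt)\ra u(t),\qquad h(pt)\ra1-\sqrt{1-u(t)}\ge u(t)/2 .
\]
All these functions are nonnegative and non-increasing, and the limits are continuous and vanish at infinity. So the convergence is uniform on $[0,\infty)$, and the lemma follows from (\ref{eq-u}) for small $\zeta$.
\end{proof}

\end{document}
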